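\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Below $2.25^n$ for cancellative pairs of families of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang and Huang proved that a cancellative pair $(\A,\B)$ of families of subsets of $[n]$ has $|\A||\B|\le 2.25^n$. We improve this to $(3/8+o(1))\,2.25^n$. The bound extends, with an extra factor $L^2$, to pairs in which cancellation leaves up to $L$ candidates, and in this form the constant $3/8$ is best possible. For linear pairs, which include Tolhuizen's construction, we gain a further factor of order $n$ and show that the maximum of $|\A||\B|$ is $\Theta(2.25^n/n)$.
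\end{abstract}

\section{Introduction}
Let $\A$ and $\B$ be families of subsets of $[n]$. Following Holzman and K\"orner \cite{HK}, we call $(\A,\B)$ \textit{cancellative} if the map $A\mapsto A\cup B$ is injective on $\A$ for each $B\in\B$, and the map $B\mapsto A\cup B$ is injective on $\B$ for each $A\in\A$. If all these maps are at most $L$-to-one, we call the pair \textit{$L$-cancellative}. Write $f(n)$ for the maximum of $|\A||\B|$ over cancellative pairs.

Holzman and K\"orner proved $f(n)\le 2.3264^n$, and Janzer \cite{Janzer} lowered the base to $2.2682$. Fang and Huang \cite{FH} recently reached $2.25$ by an entropy argument, and Chang \cite{Chang} reproved their bound using hypercontractivity. This base is optimal, by Tolhuizen's construction \cite{Tol} from cosets of binary linear codes. Together these results give
$$\Omega(2.25^n/n)\le f(n)\le 2.25^n.$$
A smaller constant is known when $\A=\B$ and all sets have the same size $k$. In that case Frankl and F\"uredi \cite{FF} showed $|\A|\le 2^k\binom nk/\binom{2k}k$ for $n\ge 2k$, which yields $|\A|^2\le(3/4+o(1))\,2.25^n$.

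Our first result improves both upper bounds, with no symmetry or uniformity assumption.

\begin{theorem}\label{thm_main}
Every cancellative pair of families of subsets of $[n]$ satisfies
$$|\A||\B|\le\left(\frac38+o(1)\right)2.25^n.$$
More generally, every $L$-cancellative pair satisfies $|\A||\B|\le(3/8+o(1))\,L^2\,2.25^n$, where $o(1)\to0$ as $n\to\infty$, uniformly in $L$. The constant $3/8$ is best possible whenever $L/n\to\infty$ and $L\le 2^{n/4}$.
\end{theorem}

So an argument that goes below $3/8$ has to distinguish $L=1$ from large $L$. We can do this for a natural class of pairs. A pair is cancellative exactly when no member of either family contains the symmetric difference of two distinct members of the other. Call it \textit{linear} if no member of either family contains a nonempty symmetric difference of an even number of members of the other. In other words, we ask that $A\mapsto A\setminus B$ be injective on the whole affine hull of $\A$ in $\mathbb F_2^n$, and likewise for $\B$. Tolhuizen's pairs are linear, and so are the small optimal pairs described in \cite[Section 4]{FH}.

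\begin{theorem}\label{thm_linear}
The maximum of $|\A||\B|$ over linear pairs of families of subsets of $[n]$ is $\Theta(2.25^n/n)$.
\end{theorem}

We expect the same order of magnitude for all cancellative pairs, but we have not been able to prove this.

Both proofs start from the coupling of Fang and Huang. In Section \ref{sec_deficit} we turn their inequality into an identity and extract the structure of nearly extremal pairs. For Theorem \ref{thm_main} we show that the size of the random union is asymptotically Gaussian, and then condition it to lie in a short window. For Theorem \ref{thm_linear} we prove an anti-concentration inequality for weights in binary codes.

\section{The entropy deficit}\label{sec_deficit}
Logarithms are natural. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, and $h(a)$ and $d(a\|b)$ for the entropy and relative entropy of Bernoulli laws. Sets are identified with their indicator vectors, and $\mu_p$ is the $p$-biased product measure. The \textit{total correlation} of a random vector is its relative entropy from the product of its marginals. The letters $C,c$ denote positive absolute constants that may change from line to line. We use two standard consequences of the variational formula for relative entropy. For any event $E$,
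\begin{equation}\label{eq_event}
P[E]\le\frac{D(P\|Q)+1}{\log(1/Q[E])}.
\end{equation}
If $\pi$ is a product measure with marginals $\pi_i$, then by Hoeffding's inequality every random set $V$ satisfies
\begin{equation}\label{eq_subg}
\E\Big(\sum_i v_i(V_i-\pi_i)\Big)^2\le C\big(1+D(V\|\pi)\big)\sum_i v_i^2 .
\end{equation}

The \textit{$\lambda$-enlargement} of a set is obtained by adding each missing element independently with probability $\lambda$. The next lemma is a strong data processing inequality for this operation. As Chang \cite{Chang} points out, the case $(p,q)=(1/4,1/2)$ is the one-coordinate inequality of \cite{FH}.

\begin{lemma}\label{lem_sdpi}
Let $0<p<q<1$, $\lambda=\frac{q-p}{1-p}$ and $\theta=\frac{\log q}{\log p}$. If $V^*$ is the $\lambda$-enlargement of a random set $V$, then $D(V^*\|\mu_q)\le\theta D(V\|\mu_p)$. Moreover, there is $c_{p,q}>0$ such that for all $a\in[0,1]$,
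$$\phi(a):=\theta\, d(a\|1-p)-d\big((1-\lambda)a\|1-q\big)\ge c_{p,q}\,a(a-1+p)^2.$$
\end{lemma}
\begin{proof}
The sign of $\phi''(a)$ is that of $\theta-(1-\lambda)+(1-\lambda)(1-\theta)a$. So for some $a_0\in[0,1]$, the function $\phi$ is strictly concave on $[0,a_0]$ and strictly convex on $[a_0,1]$. We have $\phi(0)=\phi(1-p)=\phi'(1-p)=0$, which forces $1-p>a_0$. Hence $\phi''(1-p)>0$, the function is positive on $[a_0,1]\setminus\{1-p\}$, and $\phi(a)\ge a\phi(a_0)/a_0$ on $[0,a_0]$. This proves the bound on $\phi$.

Put $a_i=\P[V_i=0|V^*_{<i}]$. The chain rule gives $D(V^*\|\mu_q)\le\theta\sum_i\E\, d(a_i\|1-p)$. Since $V^*_{<i}$ is a noisy function of $V_{<i}$, the last sum is at most $D(V\|\mu_p)$ by convexity.
\end{proof}

The same chain rule argument shows that if $\pi$ is any product measure and $\pi^*$ is its $\frac13$-enlargement, then
\begin{equation}\label{eq_erase}
D(V^*\|\pi^*)\le\tfrac23D(V\|\pi)
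\end{equation}
for the $\frac13$-enlargement $V^*$ of $V$. The case of one coordinate is just convexity.

Now fix an $L$-cancellative pair of nonempty families. Let $(X,Y)$ have any distribution on $\A\times\B$, let $U=X\cup Y$, and let $M$ be the $\frac13$-enlargement of $U$. Put $D[M]=D(M\|\mu_{2/3})$. Given $Y$, regard $U\setminus Y$ and $M\setminus Y$ as subsets of $[n]\setminus Y$, and let $D[U|Y]$ and $D[M|Y]$ be their expected relative entropies from $\mu_{1/4}$ and $\mu_{1/2}$, respectively. Set
$$\Sigma_Y=D[U|Y]-2D[M|Y],\qquad \ell_Y=\log L-H[X|Y,U],$$
and define $\Sigma_X,\ell_X$ symmetrically. These four numbers are nonnegative, by Lemma \ref{lem_sdpi} and $L$-cancellativity. Directly from the definitions,
\begin{align*}
H[M]&=n\log 1.5+(n-\E|M|)\log2-D[M],\\
H[M|X]&=(n-\E|X|)\log 2-D[M|X],\\
H[U|Y,M]&=(\E|M|-\E|Y|)\log2-D[U|Y]+D[M|Y].
\end{align*}
Substituting in $H[X]=H[M]-H[M|X]+H[U|Y,M]+H[X|Y,U]+I[X;Y|M]$ gives
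\begin{equation}\label{eq_one}
\begin{split}
H[X]={}&\log(1.5^nL)+(\E|X|-\E|Y|)\log2\\
&-D[M]+D[M|X]+D[M|Y]-D[U|Y]-\ell_Y+I[X;Y|M].
\end{split}
\end{equation}
Adding the symmetric identity, we obtain
\begin{equation}\label{eq_two}
\log(2.25^nL^2)-H[X]-H[Y]=2D[M]+\Sigma_X+\Sigma_Y+\ell_X+\ell_Y-2I[X;Y|M].
\end{equation}

From now on $(X,Y)$ is the coupling of \cite{FH}, unless we say otherwise. By Sinkhorn's theorem \cite{Sink}, there are positive weights $r_A,r'_B$ for which $\P[X=A,Y=B]=r_Ar'_B3^{-|A\cup B|}$ has uniform marginals. The probability of a triple $(A,B,M)$ is then $r_Ar'_B3^{-n}2^{n-|M|}1_{A\subset M}1_{B\subset M}$, so $X$ and $Y$ are independent given $M$. Thus the \textit{deficit}
$$\Delta=\log\frac{2.25^nL^2}{|\A||\B|}$$
equals $2D[M]+\Sigma_X+\Sigma_Y+\ell_X+\ell_Y$. Fang and Huang's theorem is the inequality $\Delta\ge0$.

We need several functions of $M$. Let $p_i=\P[X_i=1|M]$ and $q_i=\P[Y_i=1|M]$, and put
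$$s=\sum_{i\in M}(1-p_i)(1-q_i)\Big[(p_i-\tfrac12)^2+(q_i-\tfrac12)^2\Big],\qquad Z=\{i\in M:\max(p_i,q_i)>\tfrac23\}.$$
We call the elements of $Z=Z(M)$ \textit{frozen}. Clearly
\begin{equation}\label{eq_s}
\sum_{i\in Z}(1-p_i)(1-q_i)\le36s,\qquad\sum_{i\in M\setminus Z}\Big[(p_i-\tfrac12)^2+(q_i-\tfrac12)^2\Big]\le9s.
\end{equation}
For $B\in\B$ contained in $M$, let $\Gamma_B$ be the total correlation of $X\setminus B$ given the value of $M$. Define $\Gamma_A$ symmetrically, and let $\Lambda=1+\E[\Gamma_X+\Gamma_Y|M]$.

\begin{lemma}\label{lem_struct}
The following statements hold, as do their versions with $X$ and $Y$ exchanged.
\begin{enumerate}
\item[(a)] $\E\Gamma_X+\E\Gamma_Y\le\Delta$ and $\E s\le C\Delta$.
\item[(b)] $\Var\big[\sum_{i\in M\setminus Z}v_iX_i\,\big|\,M\big]\le C\Lambda\sum_iv_i^2$ for all real $v_i$ depending on $M$.
\item[(c)] Each of $|Z|$, $|X|-n/3$, $|U|-n/2$ and $|M|-2n/3$ has second moment at most $Cn(1+\Delta)$.
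\item[(d)] $2D[M|Y]\le D[U|Y]\le C(\E|Z|+\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix any ordering of $[n]$, and put $a_i=\P[U_i=0|Y,M_{<i}]$ and $\hat p_i=\P[U_i=1|Y,M_{\le i}]$. Let $\phi$ be the function of Lemma \ref{lem_sdpi} for $(p,q)=(1/4,1/2)$. For $i\notin Y$, the chain rule gives
$$2\phi(a_i)=\E\big[M_i(\log2-h(\hat p_i))\,\big|\,Y,M_{<i}\big]-d(2a_i/3\|1/2).$$
Summing over $i$ and using $\Sigma_Y=\E|M\setminus Y|\log 2-H[U|Y,M]-D[M|Y]$, we find
\begin{equation}\label{eq_sigma}
\Sigma_Y=\E\Gamma_Y+\sum_iI[U_i;M|Y,M_{\le i}]+2\,\E\sum_{i\notin Y}\phi(a_i).
\end{equation}
All terms are nonnegative, which gives the first claim.

Let $\sigma(p)=(1-p)(p-\frac12)^2$. For $i\in M\setminus Y$ we have $\hat p_i=(1-a_i)/(1-2a_i/3)$, so $\sigma(\hat p_i)\le4a_i(a_i-\frac34)^2\le C\phi(a_i)$. Also
$$\big|\sqrt{\sigma(p)}-\sqrt{\sigma(\hat p)}\big|\le3\big|\sqrt{1-p}-\sqrt{1-\hat p}\big|\le3\sqrt{d(p\|\hat p)},$$
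and the middle sum in \eqref{eq_sigma} equals $\E\sum_{i\in M\setminus Y}d(p_i\|\hat p_i)$. Therefore $\E\sum_{i\in M}(1-q_i)\sigma(p_i)\le C\Sigma_Y$. Adding the symmetric bound gives $\E s\le C\Delta$.

(b) Given $M$, write
$$\sum_{i\in M\setminus Z}v_i(X_i-p_i)=\sum_B\P[Y=B|M]\sum_{i\in M\setminus(Z\cup B)}\frac{v_i}{1-q_i}(X_i-p_i).$$
Here $1-q_i\ge1/3$. Apply Jensen's inequality, and then \eqref{eq_subg} to each inner sum.

(c) The bound for $|M|$ follows from \eqref{eq_subg}. The bound for $|U|$ then follows from $\E\big[|M|-\frac23n\,\big|\,U\big]=\frac23(|U|-\frac n2)$. By conditional independence,
$$\sum_{i\in M}\Big(\tfrac14-(1-p_i)(1-q_i)\Big)=\E\big[|U|-\tfrac34|M|\,\big|\,M\big].$$
By \eqref{eq_s} and $s\le n$, the left side is within $C\sqrt{ns}$ of $|Z|/4$. This gives the bound for $|Z|$. Finally,
$$|X|-\tfrac12|M|=\sum_{i\in Z}(X_i-\tfrac12)+\sum_{i\in M\setminus Z}(p_i-\tfrac12)+\sum_{i\in M\setminus Z}(X_i-p_i),$$
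and each of these sums has second moment at most $Cn(1+\Delta)$.

(d) Since $\Sigma_Y\ge0$, we have
$$\tfrac12D[U|Y]\le D[U|Y]-D[M|Y]=\E\Gamma_Y+\E\sum_{i\in M}(1-q_i)\big(\log2-h(p_i)\big).$$
Now use (a), \eqref{eq_s} and $\log2-h(p)\le C(p-\frac12)^2$.
\end{proof}

Given $M$, the law of $X$ does not depend on $Y$. So by duality, part (b) shows that every random variable $\xi$ satisfies
\begin{equation}\label{eq_cov}
\sum_{i\in M\setminus Z}\Cov[X_i,\xi|Y,M]^2\le C\Lambda\,\E[\xi^2|Y,M].
\end{equation}
This remains true if we also condition on a variable independent of $(X,Y,M)$.

\section{The proof for general pairs}\label{sec_general}
In this section we consider a sequence of $L$-cancellative pairs with $n\to\infty$ and $\Delta=O(1)$, where $L$ may depend on $n$. We must show that $\liminf\Delta\ge\log(8/3)$, so we may pass to subsequences. The symbols $O_P$ and $o_P$ denote bounds in probability.

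Lemma \ref{lem_struct} allows about $\sqrt n$ frozen elements, which would be enough to disturb the limiting law of $|U|$. The main step is to rule this out. Its proof conditions on a random set of coordinates, in the spirit of the correlation rounding of Raghavendra and Tan \cite{RT}, and uses the Fourier expansion of one-sided noise as in \cite{Lif}.

\begin{lemma}\label{lem_frozen}
$\E|Z|=o(\sqrt n)$. Consequently $D[U|X]$, $D[U|Y]$, $D[M|X]$ and $D[M|Y]$ are all $o(\sqrt n)$.
\end{lemma}
\begin{proof}
Independently of $(X,Y,M)$, order $[n]$ at random and choose $r$ uniformly from $\{1,\dots,\lceil n/2\rceil\}$. Let $W$ be the set of elements in positions $r,\dots,n$. Each element lies in $W$ with probability at least $1/2$, and $\E|Z|^2=O(n)$. So it suffices to prove $|Z\cap W|=o_P(\sqrt n)$.

Fix $u\ge1$ and put $\varepsilon=u/\sqrt n$. Let $S$ contain each element of $W\setminus M$ independently with probability $\varepsilon$, and let $M^+=M\cup S$. We show that $Z(M^+)\cap W$ is small when $u$ is large, and that almost all of $Z(M)$ lies in $Z(M^+)$.

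Passing from $M$ to $M^+$ raises the enlargement probability on $W\setminus U$ from $\frac13$ to $\frac13+\frac23\varepsilon$. Hence the law of $(W,X,Y,M^+)$ has a density $\xi$ with respect to the law of $(W,X,Y,M)$, and $\E\xi^2\le(1+2\varepsilon^2)^n\le e^{2u^2}$. In particular, a function that is $O_P(1)$ at $(W,X,Y,M)$ is also $O_P(1)$ at $(W,X,Y,M^+)$. Note too that, given $(W,X,Y,M^+)$, each element of $M^+$ lies in $S$ with probability at most $2\varepsilon$.

\medskip\noindent\textit{Step 1: $M^+$ has few frozen elements in $W$.}
By \eqref{eq_s} we have $\E|Z(M)\setminus U|=O(1)$, so $|Z(M^+)\setminus U|=O_P(1)$. As $S$ avoids $U$, it follows that $S\cap Z(M^+)=\emptyset$ with probability $1-o(1)$.

Suppose instead that $M$ had law $\mu_{2/3}$, and set $Z=\emptyset$ wherever it is undefined. Given $(W,M^+)$, the elements of $M^+\cap W$ would then lie in $S$ independently, each with probability at least $\varepsilon/3$. For $\delta>0$, the event that $|Z(M^+)\cap W|\ge\delta\sqrt n$ and $S\cap Z(M^+)=\emptyset$ would have probability at most $e^{-u\delta/3}$. The relative entropy between the two laws of $(W,M,S)$ is $D[M]\le\Delta$. So \eqref{eq_event} gives
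\begin{equation}\label{eq_step1}
\P\big[|Z(M^+)\cap W|\ge\delta\sqrt n\big]\le\frac{3(\Delta+1)}{u\delta}+o(1).
\end{equation}

\medskip\noindent\textit{Step 2: elements not frozen in $M^+$ are nearly unbiased.}
Let $p_i^+=\P[X_i=1|W,Y,M^+]$. By Bayes' rule, $p_i^+$ is the value at $M^+$ of the function
$$p_i+\frac{\Cov[X_i,\xi|W,Y,M]}{\E[\xi|W,Y,M]}.$$
The denominator is the likelihood ratio of $(W,Y,M^+)$, so at $M^+$ it is below $1/K$ with probability at most $1/K$. By \eqref{eq_s} and \eqref{eq_cov}, the sum of $(p_i^+-\frac12)^2$ over $i\in M^+\setminus Z(M^+)$ is therefore $O_P(1)$. Thus $p_i^+\le0.55$ for all but $O_P(1)$ of these $i$.

\medskip\noindent\textit{Step 3: a product structure.}
Let $\F=(W,Y,M\setminus W)$. Given $\F$, let $g$ be the density of $U\cap W$ with respect to the product of its marginals. We claim that $\E\log g\le9\Delta$. By the chain rule, $\E\log g$ is the sum of three terms:
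\begin{itemize}
\item the expected total correlation of $M\cap W$ given $\F$, which is at most $\frac23\E\log g$ by \eqref{eq_erase};
\item the expected total correlation of $U\cap W$ given $(W,Y,M)$, which is at most $\E\Gamma_Y\le\Delta$;
\item the average over $W$ of $\sum_{i\in W}I[U_i;M|Y,M\setminus W,M_i]$.
\end{itemize}
Let $\delta_r$ be the $r$-th term of the middle sum in \eqref{eq_sigma}, averaged over all orderings, so that $\sum_r\delta_r\le\Delta$. Given $r$, the third term equals $(n-r+1)\delta_r$, so its average is at most $2\Delta$. This proves the claim. For fixed $K>1$, the event $G=\{g\le K\}$ therefore fails with probability at most $(9\Delta+1)/\log K$.

\medskip\noindent\textit{Step 4: biases survive the perturbation.}
Let $Q$ be the law under which $\F$ is as before, $U\cap W$ has the product law of Step 3, and $M\cap W$ and $S$ are generated from it as before. Define
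$$f_0=g1_G,\qquad f_i=g1_G\cdot\big(\E[X_i|\F,U\cap W]-\tfrac12M_i\big)\quad(1\le i\le n).$$
For $0\le i\le n$, put $\bar f_i=\E_Q[f_i|\F,M]$ and $f_i^+=\E_Q[f_i|\F,M^+]=\E_Q[\bar f_i|\F,M^+]$. For $i\ge1$, Bayes' rule gives
\begin{equation}\label{eq_bayes}
\bar f_i/\bar f_0=\E[X_i-\tfrac12M_i|G,W,Y,M],\qquad f_i^+/f_0^+=\E[X_i-\tfrac12M_i|G,W,Y,M^+].
\end{equation}

Fix $\F$, and expand $\bar f_i=\sum_{R\subset W}c_R\chi_R$ in the orthonormal product basis for $M\cap W$ under $Q$, omitting constant coordinates. The squared correlation of $U_j$ and $M_j$ is at most $2/3$. So conditioning a function of $U\cap W$ on $M\cap W$ multiplies its squared coefficient at $R$ by at most $(2/3)^{|R|}$. Multiplication by $M_i$ is a contraction on the span of $\chi_R$ and $\chi_{R\cup\{i\}}$. Since $f_0\le K$, these two facts give $\sum_R|R|^2c_R^2\le CK^2$. The squared correlation of $M_j$ and $M_j^+$ is at least $1-3\varepsilon$, so
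$$\E_Q\big[(\bar f_i-f_i^+)^2\,\big|\,\F\big]\le3\varepsilon\sum_R|R|c_R^2\le C\varepsilon K\Big(\sum_Rc_R^2\Big)^{1/2}.$$
Averaging over $\F$, we get $\E_Q(\bar f_i-f_i^+)^2\le C\varepsilon K(\E_Q\bar f_i^2)^{1/2}$. For $i\ge1$ we have
$$\E_Q\bar f_i^2\le K\,\E_Q|\bar f_i|=K\,\E\,\big|\E[1_G(X_i-\tfrac12M_i)|W,Y,M]\big|.$$
The quantity in absolute values vanishes for $i\notin M$ and is at most $1$ for $i\in Z$. For $i\in M\setminus Z$ it is at most $|p_i-\frac12|+|\Cov[X_i,1_G|W,Y,M]|$. By Lemma \ref{lem_struct}, \eqref{eq_s} and \eqref{eq_cov}, it follows that $\sum_{i\ge1}\E_Q\bar f_i^2=O(\sqrt n)$. Hence, for fixed $u$ and $K$,
$$\E_Q\sum_{i\ge1}(\bar f_i-f_i^+)^2=O(n^{1/4}),\qquad\E_Q(\bar f_0-f_0^+)^2=O(n^{-1/2}).$$

On $G$ we have $\P\le KQ$, and also $\P[G,\ \bar f_0<1/K]\le1/K$. So with probability at least $1-C(1+\Delta)/\log K-o(1)$, both $\P[G|W,Y,M]$ and $\P[G|W,Y,M^+]$ are at least $0.99$, and
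$$\bar f_0\ge1/K,\qquad|\bar f_0-f_0^+|\le n^{-1/5},\qquad\sum_{i\ge1}(\bar f_i-f_i^+)^2\le n^{1/3}.$$
Suppose this happens, and let $i\in M$ have $p_i>2/3$ and $p_i^+\le0.55$. For large $n$, \eqref{eq_bayes} gives $\bar f_i\ge0.15\bar f_0$ and $f_i^+\le0.07f_0^+$, so $\bar f_i-f_i^+\ge0.07/K$. There are at most $CK^2n^{1/3}$ such $i$. As $K$ is arbitrary, the number of $i\in M$ with $p_i>2/3$ and $p_i^+\le0.55$ is $o_P(\sqrt n)$.

\medskip
Steps 2 and 4, together with their symmetric versions, give $|Z(M)\setminus Z(M^+)|=o_P(\sqrt n)$. Since $u$ in \eqref{eq_step1} is arbitrary, $|Z(M)\cap W|=o_P(\sqrt n)$. The last assertion of the lemma follows from Lemma \ref{lem_struct}(d).
\end{proof}

Define $x$ and $t$ by $|U|=n/2+x\sqrt n$ and $|M|=2n/3+t\sqrt n$. Since $|M|-|U|$ has law $\Bin(n-|U|,1/3)$ given $(X,Y)$, the variable $\zeta=t-\frac23x$ is asymptotically $N(0,1/9)$ and asymptotically independent of $(X,Y)$. Passing to a subsequence, assume that $(\E|X|-n/3)/\sqrt n\to\alpha$ and $(\E|Y|-n/3)/\sqrt n\to\beta$. Put $x_0=\frac35(\alpha+\beta)$.

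\begin{lemma}\label{lem_gauss}
In $L^1$ we have $(|X|-n/3)/\sqrt n\to\alpha$ and $(|Y|-n/3)/\sqrt n\to\beta$. If $F_n$ is an event determined by $X$, or by $Y$, with $\liminf\P[F_n]>0$, then the law of $x$ given $F_n$ converges to $N(x_0,1/20)$.
\end{lemma}
\begin{proof}
By \eqref{eq_one} and Lemma \ref{lem_frozen},
$$\log|\A|=\log(1.5^nL)+(\E|X|-\E|Y|)\log2+o(\sqrt n).$$
This formula still holds if we replace $\A$ by a subfamily of relative size bounded away from zero, because the deficit stays bounded. So every such subfamily has average set size $\E|X|+o(\sqrt n)$. Hence $|X|-\E|X|=o_P(\sqrt n)$, and Lemma \ref{lem_struct}(c) upgrades this to convergence in $L^1$. The same applies to $Y$.

By conditional independence,
$$\E\big[|U|\,\big|\,X,M\big]=\tfrac12|X|+\tfrac12\E\big[|Y|\,\big|\,M\big]+\tfrac14|M|-\sum_{i\in M}(q_i-\tfrac12)(X_i-\tfrac12).$$
By \eqref{eq_s} and Lemma \ref{lem_struct}(b), the last sum has $L^1$ norm at most $\E|Z|+C\,\E s+C\,\E\sqrt{\Lambda s}=o(\sqrt n)$. With $\gamma=(\alpha+\beta)/2$, we conclude that $\E[x|X,M]-t/4-\gamma\to0$ in $L^1$.

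Let $F_n$ be determined by $X$, and take any subsequential limit of $(x,\zeta)$ given $F_n$. In the limit, $\zeta\sim N(0,1/9)$ is independent of $x$. Since second moments are bounded, we also have $\E[(x-t/4-\gamma)e^{3\mathrm i\tau t/2}]=0$ for every real $\tau$, where $t=\frac23x+\zeta$. Using $\E[\zeta e^{3\mathrm i\tau\zeta/2}]=\frac{\mathrm i\tau}6\E e^{3\mathrm i\tau\zeta/2}$, this becomes
$$\E[xe^{\mathrm i\tau x}]=\Big(x_0+\frac{\mathrm i\tau}{20}\Big)\E e^{\mathrm i\tau x}.$$
This differential equation determines the characteristic function of $x$, and gives $x\sim N(x_0,1/20)$.
\end{proof}

We also need a form of Lemma \ref{lem_sdpi} that accounts for set sizes separately. The convexity used in its proof is a special case of a result of Cryan, Guo and Mousa \cite{CGM}.

\begin{lemma}\label{lem_slice}
Fix $K,\delta>0$ and let $N$ be large. Suppose the random set $V\subset[N]$ always satisfies $\big||V|-N/4\big|\le K\sqrt N$, and let $V^*$ be its $\frac13$-enlargement. Then
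\begin{align*}
D(V\|\mu_{1/4})-2D(V^*\|\mu_{1/2})\ge{}&D\big(|V|\,\big\|\Bin(N,\tfrac14)\big)-2D\big(|V^*|\,\big\|\Bin(N,\tfrac12)\big)\\
&-\delta-C_{K,\delta}N^{-1/2}D(V\|\mu_{1/4}).
\end{align*}
\end{lemma}
\begin{proof}
Condition on $|V|=j$. For $m\ge j$, let $d_j(m)$ be the relative entropy of a random $m$-element superset of $V$ from the uniform $m$-set. We claim that $d_j$ is nonincreasing and convex.

List $[N]\setminus V$ in random order as $y_1,y_2,\dots$. Then $d_j(m)=\sum_{l\le N-m}e_l$, where $e_l=\log(N-l+1)-H[y_l|y_{<l}]\ge0$. Given $y_{<l}$, the elements $y_l$ and $y_{l+1}$ are distinct and have the same law $\nu$ on $N-l+1$ points. By Jensen's inequality, their mutual information is at least $-\log\sum_{a\ne b}\nu(a)\nu(b)\ge\log\frac{N-l+1}{N-l}$. Thus $e_{l+1}\ge e_l$, proving the claim. Extend $d_j$ linearly between integers.

Fix a large constant $u$, and let $|m-N/2|\le N/10$. Put $p=j/N+u/\sqrt N$ and $q=m/N-1/\sqrt N$. Let $J$ have law $\Bin(N,p)$ conditioned to be at least $j$. The conditioning event has probability at least $1-1/(4u^2)$, so $\E J\le pN+\sqrt N$. Let $V_1$ be a random superset of $V$ of size $J$, and let $V_2$ be its $\frac{q-p}{1-p}$-enlargement. Then $\E|V_2|\le m$, so the claim and Lemma \ref{lem_sdpi} give
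$$d_j(m)\le\E\, d_j(|V_2|)\le D(V_2\|\mu_q)\le\frac{\log q}{\log p}D(V_1\|\mu_p)\le\frac{\log q}{\log p}\big(d_j(j)+u^{-2}\big).$$
Consequently
$$2d_j(m)\le\Big(1+C\,\frac{|m-N/2|+(K+u)\sqrt N}{N}\Big)\big(d_j(j)+u^{-2}\big).$$
This also holds for the remaining $m$, because $d_j(m)\le d_j(j)$. Average over $(j,m)=(|V|,|V^*|)$, noting that $|m-N/2|$ has mean at most $(K+1)\sqrt N$ given $j$. The lemma now follows from
\begin{align*}
D(V\|\mu_{1/4})&=D\big(|V|\,\big\|\Bin(N,\tfrac14)\big)+\E\, d_j(j),\\
D(V^*\|\mu_{1/2})&\le D\big(|V^*|\,\big\|\Bin(N,\tfrac12)\big)+\E\, d_j(m).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_main}]
Fix a small $\eta>0$, and let $E$ be the event $|x-x_0|\le\eta$. We apply \eqref{eq_two} to the conditioned law $\P'=\P[\,\cdot\,|E]$, marking its quantities with primes. This is allowed because $E$ is determined by $U$, so $M$ is still the $\frac13$-enlargement of $U$. Write $o^*(1)$ for errors that vanish when first $n\to\infty$ and then $\eta\to0$.

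By Lemma \ref{lem_gauss}, $\P[E]$ has a positive limit, and
$$\log(1/\P[E])=-\log(2\eta)+\tfrac12\log\tfrac\pi{10}+o^*(1).$$
The same lemma shows that the bounded ratio $\P[E|X]/\P[E]$ tends to $1$ in probability. Hence $H'[X]=\log|\A|-o(1)$, and similarly for $Y$. So \eqref{eq_two} gives
\begin{equation}\label{eq_final}
\Delta\ge2D'[M]+\Sigma'_X+\Sigma'_Y-2I'[X;Y|M]-o(1).
\end{equation}

The limiting law of $t$ is $N(0,\frac29)$ under $\mu_{2/3}$ and $N(\frac23x_0,\frac2{15})$ under $\P$. Under $\P'$ it tends to $N(\frac23x_0,\frac19)$ as $\eta\to0$. Recall that
$$D\big(N(a,v)\,\big\|\,N(b,w)\big)=\frac12\Big(\log\frac wv-1+\frac vw\Big)+\frac{(a-b)^2}{2w}.$$
By data processing and the lower semicontinuity of relative entropy,
$$2D'[M]\ge\log2-\tfrac12-o^*(1).$$
Given $M$, the $\P$-law of $(X,Y)$ is a product, so it can be used to bound $I'[X;Y|M]$ from above. Writing $\P_M$ and $\P'_M$ for the two laws of $M$, we get
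\begin{align*}
2I'[X;Y|M]&\le2\,\E'\log\frac1{\P[E|M]}=2\log\frac1{\P[E]}-2D(\P'_M\|\P_M)\\
&\le-2\log(2\eta)+\log\tfrac\pi{10}-\big(\log\tfrac65-\tfrac16\big)+o^*(1).
\end{align*}

It remains to bound $\Sigma'_X$. With $\P'$-probability $1-o(1)$, the value $A$ of $X$ has size $n/3+(\alpha+o(1))\sqrt n$. The other values contribute nonnegatively by Lemma \ref{lem_sdpi}. For a typical $A$, apply Lemma \ref{lem_slice} to $V=U\setminus A$, with $N=n-|A|$. The error term is negligible on average, since by Lemma \ref{lem_frozen},
$$D'[U|X]\le\frac{D[U|X]+1}{\P[E]}+\log\frac1{\P[E]}=o(\sqrt n).$$
Put $y=x_0-\frac34\alpha$. Then $|V|-N/4$ lies in an interval of length $2\eta\sqrt n$ centred at $(y+o(1))\sqrt n$. The law $\Bin(N,\frac14)$ has variance $(1+o(1))n/8$, so
$$D\big(|V|\,\big\|\Bin(N,\tfrac14)\big)\ge-\log(2\eta)+\tfrac12\log\tfrac\pi4+4y^2-o^*(1).$$
The law of $|V^*|$ is a mixture of the laws $j+\Bin(N-j,\frac13)$, with $j$ ranging over the possible values of $|V|$. By convexity and Stirling's formula,
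$$2D\big(|V^*|\,\big\|\Bin(N,\tfrac12)\big)\le2D\big(N(\tfrac23y,\tfrac19)\,\big\|\,N(0,\tfrac16)\big)+o^*(1)=\log\tfrac32-\tfrac13+\tfrac83y^2+o^*(1).$$
Since $4y^2\ge\frac83y^2$, and $\delta$ in Lemma \ref{lem_slice} is arbitrary,
$$\Sigma'_X\ge-\log(2\eta)+\tfrac12\log\tfrac\pi4-\log\tfrac32+\tfrac13-o^*(1).$$
The same bound holds for $\Sigma_Y'$. Substituting in \eqref{eq_final}, the terms $\log(2\eta)$ cancel and
$$\liminf\Delta\ge\log\Big(2\cdot\frac{10}4\cdot\frac49\cdot\frac65\Big)-\frac12+\frac23-\frac16=\log\frac83.\qedhere$$
\end{proof}

\section{The proof for linear pairs}
Linial and Samorodnitsky \cite{LS} showed that in a binary linear code of length $m$ and fixed rate above $1/2$, any one weight is taken by at most an $O(1/\sqrt m)$ fraction of the codewords. The codes that arise for us have rate $1/2+o(1)$, where this can fail. They are, however, random shortenings of a longer code, and we show that this is enough. We begin with a character sum estimate of the kind used in \cite{LS}.

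\begin{lemma}\label{lem_char}
Let $T$ be uniform on $\mathbb F_2^J$, let $\Phi$ be a matrix over $\mathbb F_2$ with columns indexed by $J$, and let $J_0\subset J$ index a basis of its columns. If $|\theta_j|\le\pi/2$ for all $j$, and $G$ is a function with $|G|\le1$, then
$$\Big|\E\big[e^{\mathrm i\sum_j\theta_jT_j}G(\Phi T)\big]\Big|\le\prod_{j\in J\setminus J_0}\cos(\theta_j/2).$$
\end{lemma}
\begin{proof}
The Fourier transform of $G(\Phi T)$ is supported on the row space of $\Phi$. By Cauchy--Schwarz, the square of the left side is at most
$$\sum_R\prod_{j\in R}\sin^2(\theta_j/2)\prod_{j\in J\setminus R}\cos^2(\theta_j/2),$$
where $R$ runs over the row space. Outside $J_0$, bound each $\sin^2$ by $\cos^2$. Each $R$ is determined by $R\cap J_0$, so the factors indexed by $J_0$ sum to at most $1$.
\end{proof}

Let $B\subset[n]$, and let $\Psi$ be a matrix over $\mathbb F_2$ with rows indexed by $B$ and columns indexed by $B^c=[n]\setminus B$. Let $C_0$ be a sufficiently large absolute constant. Call $M'\subset B^c$ \textit{regular} if the following holds. Take any $J\subset B^c$ with $|J\triangle M'|\le n^{5/6}$, any $v_0\in\mathbb F_2^n$, and any $w\in[0,1]^n$ with $w_i\ge1/2$ for all but $n^{5/6}$ indices $i\in B\cup J$. Let $T$ be a uniform subset of $J$, and let $v=v_0+(T,\Psi T)\in\mathbb F_2^n$. Then the real number $F(T)=\sum_iw_iv_i$ lies in any given unit interval with probability at most $C_0/\sqrt n$.

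\begin{lemma}\label{lem_anti}
Let $n$ be large and $\big||B|-n/3\big|\le n^{5/6}$. For every $\Psi$, a uniformly random subset $M'$ of $B^c$ is regular with probability at least $1-e^{-cn^{2/3}}$.
\end{lemma}
\begin{proof}
Put $b=|B|$, $\varepsilon=1-2^{-1/20}<1/28$ and $\delta=2^{-28}$. Write $\operatorname{rk}(J)$ for the rank of the columns in $J$. A \textit{block} for $J$ is a set of $\lceil\delta n\rceil$ rows whose restrictions to $J$ are linearly independent. Call $J$ \textit{expanding} if $|J|\le\varepsilon n$ and $J$ has disjoint blocks of total size at least $4\varepsilon n$.

We first show that, with probability bounded below by an absolute constant,
\begin{equation}\label{eq_dich}
M'\text{ contains an expanding set, or }\operatorname{rk}(M')\le b-\delta n.
\end{equation}
Generate $M'$ as the union of independent $\varepsilon$-random subsets $J_1,\dots,J_{20}$ of $B^c$. We may assume that $J_1$ is expanding with probability at most $\varepsilon$. If $J_l$ is expanding or $|J_l|>\varepsilon n$, put $N_l=B$. Otherwise let $N_l$ be the union of a maximal collection of disjoint blocks for $J_l$, chosen by a fixed rule. In both cases the rows outside $N_l$ have rank at most $\delta n$ on $J_l$, so
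$$\operatorname{rk}(M')\le|N_1\cup\dots\cup N_{20}|+20\delta n.$$
Also $\E|N_l|\le4\varepsilon n+(\varepsilon+o(1))b\le b/2$. The sets $N_l$ are independent and identically distributed, so by Jensen's inequality the expected number of rows outside all of them is at least $2^{-20}b$. Thus $\E[b-\operatorname{rk}(M')]\ge2^{-21}b$, and the second alternative in \eqref{eq_dich} has probability at least $2^{-22}$.

By the bounded differences inequality \cite{McD}, with probability $1-e^{-cn^{2/3}}$ the set $M'$ has size $b+O(n^{5/6})$ and is within Hamming distance $n^{5/6}$ of a set satisfying \eqref{eq_dich}. We show that every such $M'$ is regular. Take $J,v_0,w$ as in the definition. Esseen's inequality \cite{Ess} bounds the probability of any unit interval by $C\int_{-1/2}^{1/2}|\E e^{\mathrm i\theta F}|\,d\theta$. So it suffices to prove
\begin{equation}\label{eq_char}
|\E e^{\mathrm i\theta F}|\le e^{-c\theta^2n}+e^{-cn}\qquad\text{for }|\theta|\le1/2.
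\end{equation}

Suppose first that $\operatorname{rk}(J)\le b-\delta n/2$. Since $F(T)$ is $\sum_{j\in J}\pm w_jT_j$ plus a function of $\Psi T$, Lemma \ref{lem_char} bounds the left side of \eqref{eq_char} by $\cos(\theta/4)^{\delta n/2-o(n)}$, as required.

Now suppose that $\operatorname{rk}(J)>b-\delta n/2$. Then some expanding set $J'$ has all but $o(n)$ of its elements in $J$. Let $z$ be a uniform subset of $J\cap J'$. Each block for $J'$ has rank $\delta n-o(n)$ on $J\cap J'$, so $\Psi z$ is uniform on all but $o(n)$ of its coordinates. Hence $|\Psi z|\ge1.6\varepsilon n$ with probability $1-e^{-cn}$, while always $|z|\le\varepsilon n$. By Cauchy--Schwarz,
$$|\E e^{\mathrm i\theta F}|^2\le\E_z\big|\E_Te^{\mathrm i\theta(F(T)-F(T+z))}\big|,\qquad F(T)-F(T+z)=\sum_{i\in z\cup\Psi z}w_i(2v_i-1).$$
Fix $z$ with $|\Psi z|\ge1.6\varepsilon n$, and let $I$ be a largest subset of $z\cup\Psi z$ on which $v$ is uniform. Our assumption on the rank gives $|I|\ge|\Psi z|-\delta n/2$. The other coordinates in $z\cup\Psi z$ are affine functions of $v|_I$, and there are at most $|z|+\delta n/2$ of them. Apply Lemma \ref{lem_char} to $v|_I$. It leaves at least $|\Psi z|-|z|-\delta n\ge\varepsilon n/2$ cosine factors, so the inner expectation has modulus at most $\cos(\theta/2)^{\varepsilon n/2-o(n)}$. This proves \eqref{eq_char}.
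\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_linear}]
Take $L=1$. We must show that $\Delta\ge\log n-O(1)$, so we may assume that $n$ is large and $\Delta\le\log n$. By linearity, for each $B\in\B$ there are a matrix $\Psi_B$ and a vector $y_B$ such that
$$A\cap B=\Psi_B(A\setminus B)+y_B\qquad\text{for all }A\in\A.$$
Call $(B,M)$ \textit{good} if $\big||B|-n/3\big|\le n^{5/6}$, the set $M\setminus B$ is regular for $\Psi_B$, and
$$\sum_{i\in M}\big(|p_i-\tfrac12|+|q_i-\tfrac12|\big)\le n^{3/4}.$$
By Lemma \ref{lem_struct} and \eqref{eq_s}, the expectation of this sum and $D[M|Y]$ are both $O(\sqrt{n\log n})$. Markov's inequality, Lemma \ref{lem_anti} and \eqref{eq_event} now show that $(Y,M)$ is good with probability $1-O(n^{-1/7})$. Define goodness of $(A,M)$ symmetrically.

Fix the value of $M$, and let all entropies be conditional on it. Put $w_i=h(q_i)$. Since $Y\setminus A$ determines $Y$, we have
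$$\Gamma_A=\sum_{i\in M\setminus A}w_i-H[Y].$$
Thus $\Gamma_A$ is a constant minus the weight $\sum_{i\in A}w_i$. Let $H_X$ and $H_Y$ be the entropies of $\lfloor\Gamma_X\rfloor$ and $\lfloor\Gamma_Y\rfloor$.

Suppose that $(B,M)$ is good, and let $\pi$ be the product measure on subsets of $M\setminus B$ with marginals $p_i$. We can sample $T\sim\pi$ by fixing each coordinate to its more likely value with probability $|2p_i-1|$, and tossing fair coins for the rest. With probability $1-e^{-cn^{2/3}}$, at most $n^{5/6}$ coordinates are fixed. Moreover, $w_i\ge1/2$ for all but $4n^{3/4}$ elements of $M$. By regularity, the weight of $(T,\Psi_BT+y_B)$ lies in any given unit interval with $\pi$-probability at most $2C_0/\sqrt n$.

When $T=X\setminus B$, this vector is $X$. Recall that $\Gamma_B=D(X\setminus B\|\pi)$. Data processing therefore gives
\begin{equation}\label{eq_good}
\Gamma_B\ge\kappa-H_X,\qquad\text{where }\kappa=\log\frac{\sqrt n}{2C_0}.
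\end{equation}
Symmetrically, $\Gamma_A\ge\kappa-H_Y$ when $(A,M)$ is good. When it is not good, we still have $\Gamma_A\ge0$.

Every integer random variable $V$ satisfies $H[V]\le\E|V-k|+1$ for each integer $k$, by comparison with the law proportional to $e^{-|j-k|}$. Taking $V=\lfloor\Gamma_X\rfloor$ and $k=\lfloor\kappa-H_Y\rfloor$, we obtain
$$H_X\le\E[\Gamma_X|M]-\kappa+H_Y+2\kappa\,\P[(X,M)\text{ is not good}\,|M]+2.$$
Add the symmetric inequality, cancel $H_X+H_Y$, and average over $M$. This gives
$$\Delta\ge\E\Gamma_X+\E\Gamma_Y\ge2\kappa-4-o(1)=\log n-O(1).\qedhere$$
\end{proof}

\section{Matching constructions}
Let $k=\lfloor n/3\rfloor$. By Stirling's formula,
\begin{equation}\label{eq_stirling}
2^{-k}\binom nk\sim\frac{3}{2\sqrt{\pi n}}\,1.5^n,\qquad 2^{-k}\binom k{\lfloor k/2\rfloor}\sim\sqrt{\frac6{\pi n}}.
\end{equation}
A random family shows that the constant in Theorem \ref{thm_main} is sharp for large $L$.

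\begin{proposition}
If $L/n\to\infty$ and $L\le2^{n/4}$, then there is an $L$-cancellative pair $(\A,\A)$ with $|\A|^2=(3/8+o(1))\,L^2\,2.25^n$.
\end{proposition}
\begin{proof}
Let $\varepsilon=(n/L)^{1/3}$, and put each $k$-set into $\A$ independently with probability $(1-\varepsilon)L/\binom k{\lfloor k/2\rfloor}$. Given a $k$-set $B$ and a set $U\supset B$, at most $\binom k{\lfloor k/2\rfloor}$ of the $k$-sets $A$ satisfy $A\cup B=U$. By Chernoff's bound, more than $L$ of them are chosen with probability at most $e^{-\varepsilon^2L/3}=o(3^{-n})$. There are at most $3^n$ pairs $(B,U)$, so $(\A,\A)$ is $L$-cancellative with high probability. Finally, $|\A|$ is concentrated around its mean, which is $(\sqrt{3/8}+o(1))\,L\,1.5^n$ by \eqref{eq_stirling}.
\end{proof}

The lower bound in Theorem \ref{thm_linear} is Tolhuizen's \cite{Tol}, and we only need to check that his pairs are linear. For a $k\times n$ matrix $\Phi$ over $\mathbb F_2$ and $w\in\mathbb F_2^k$, let $\F_{\Phi,w}$ consist of the $k$-sets $S$ for which the submatrix $\Phi_S$ is invertible and has column sum $w$. The symmetric difference of an even number of members of $\F_{\Phi,w}$ lies in the kernel of $\Phi$. If it is contained in a member $S$, it is therefore empty. Hence $(\F_{\Phi,w},\F_{\Phi,w})$ is linear. A random square matrix over $\mathbb F_2$ is invertible with probability greater than $1/4$, so some $\Phi$ and $w$ give $|\F_{\Phi,w}|\ge\frac14 2^{-k}\binom nk$. By \eqref{eq_stirling}, this completes the proof of Theorem \ref{thm_linear}.

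Fang and Huang \cite[Corollary 3.1]{FH} deduced from their theorem that the column sums of invertible submatrices are anti-concentrated, up to a factor of order $\sqrt n$. Theorem \ref{thm_linear} removes this factor.

\begin{corollary}
Let $\Phi$ be a $k\times n$ matrix over $\mathbb F_2$ with $k=\lfloor n/3\rfloor$. Let $S$ be a uniformly random $k$-subset of $[n]$, and suppose that $\Phi_S$ is invertible with probability $\rho>0$. Then for every $w\in\mathbb F_2^k$,
$$\P\big[\Phi_S\textup{ has column sum }w\,\big|\,\Phi_S\textup{ is invertible}\big]\le\frac C\rho\,2^{-k}.$$
\end{corollary}
\begin{proof}
The probability equals $|\F_{\Phi,w}|/\big(\rho\binom nk\big)$. Apply Theorem \ref{thm_linear} and \eqref{eq_stirling}.
\end{proof}

\section{Concluding Remarks}
For general cancellative pairs, the upper and lower bounds still differ by a factor of order $n$. We believe that the lower bound is the truth.

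\begin{conjecture}\label{conj}
Every cancellative pair of families of subsets of $[n]$ satisfies $|\A||\B|=O(2.25^n/n)$.
\end{conjecture}

Theorem \ref{thm_linear} shows that a counterexample must be nonlinear. Theorem \ref{thm_main} shows that a proof must use more than the bounds $H[X|Y,U]\le\log L$ and $H[Y|X,U]\le\log L$ in a way that scales with $L$, since such an argument cannot get below $3/8$.

Let $G(n)$ be the largest size of a family $\A$ for which $(\A,\A)$ is cancellative. Theorem \ref{thm_main} gives $G(n)\le(\sqrt{3/8}+o(1))\,1.5^n$. Fang and Huang \cite[Question 4.1]{FH} asked whether $G(n)$ is always attained by a family of the form $\F_{\Phi,w}$, with any number of rows allowed. By Theorem \ref{thm_linear}, a positive answer would imply $G(n)=\Theta(1.5^n/\sqrt n)$, which is the symmetric case of Conjecture \ref{conj}.

\end{document}
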